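\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand\R{\mathbb{R}}
\renewcommand\L{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\title{\bf L\'evy operators with critical Besov drift: optimal H\"older exponent and the threshold for continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove H\"older regularity for a transport-diffusion equation with a L\'evy operator of order $0<\alpha<2$ and a divergence free drift of arbitrary size $\mu$ in $L^\infty_tB^{1-\alpha}_{\infty,\infty}$. This space contains all the critical Morrey-Campanato spaces. For large $\mu$ the best H\"older exponent is comparable to $1/\mu$, $1/(\mu\log\mu)$ or $1/\mu^\alpha$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. When the size of the drift grows slowly at small scales, we find the exact condition for continuity. We also show that the result fails for $\alpha=2$ in dimension $n\ge3$.

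\noindent\textbf{Keywords: L\'evy operators, Besov spaces, H\"older regularity, Nash entropy.}
\end{abstract}

\section{Introduction and Main Results}

This article deals with the continuity of the solutions of
\begin{equation}\label{Eq}
\begin{cases}
\partial_t\theta-\nabla\cdot(v\,\theta)+\L\theta=0,\qquad t\in[0,T],\ x\in\R^n,\ n\ge2,\\
\theta(0,\cdot)=\theta_0\in L^\infty(\R^n),\qquad \operatorname{div}v=0,
\end{cases}
\end{equation}
where $\L$ is a L\'evy operator at least as diffusive as $(-\Delta)^{\alpha/2}$, with $0<\alpha<2$. A drift is called \emph{critical} when it is measured in a norm invariant under $v\mapsto\lambda^{\alpha-1}v(\lambda^\alpha t,\lambda x)$.

The model case $\alpha=1$, $v\in L^\infty_tBMO$ comes from the quasi-geostrophic equation. H\"older continuity was proved there by Caffarelli and Vasseur \cite{CV}, and then through duality by Kiselev and Nazarov \cite{KN}. For $\alpha<1$ and $v\in L_t^\infty\mathcal C^{1-\alpha}$ it is due to Constantin and Wu \cite{CW}, and Silvestre \cite{S} removed the divergence condition. Maekawa and Miura \cite{MM} treated Campanato drifts by Nash's method; see also \cite{NNSW}. Chamorro and Menozzi \cite{CM} considered symmetric L\'evy kernels with two-sided bounds near the origin and a polynomial tail bound. Their drift lies in the local Morrey-Campanato space $M^{q,a}$, where $\frac{a-n}q=1-\alpha$, $\alpha\ne1$, and $q$ is large (in particular $q>n$).

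For $1<\alpha<2$, Delgadino and Smith \cite{DS} reached distributional drifts in critical spaces $L^p_tBMO^{-s}$, and they asked whether $BMO^{-s}$ can be replaced by $B^{-s}_{\infty,\infty}$. For $\alpha=2$, H\"older continuity holds with drifts in $L^\infty_tBMO^{-1}$ \cite{FV,SSSZ}; see \cite{CHZ} for stochastic equations with drift in a logarithmic improvement of $B^{-1}_{\infty,\infty}$. In the opposite direction, Silvestre, Vicol and Zlato\v s \cite{SVZ} showed that continuity may be lost with supercritical drifts, or with a slightly supercritical diffusion.

Our purpose is to reach the Besov endpoint, to find how the H\"older exponent depends on the size of the drift, and to locate the point at which continuity breaks down. On the operator we need only a lower bound.

\begin{itemize}
\item[\textbf{[L]}] For a symmetric matrix $Q\ge0$ and a L\'evy measure $\nu$,
$$\L f(x)=-\operatorname{tr}(Q\nabla^2f(x))+\int\big[f(x)-f(x+y)+y\cdot\nabla f(x)\mathbf 1_{|y|\le1}\big]\nu(dy),$$
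and $\nu\ge\pi_0(y)dy$, where $\pi_0(y)=c_1|y|^{-n-\alpha}\mathbf 1_{|y|\le1}$ and $c_1>0$.
\end{itemize}

Let $(\Delta_j)_{j\ge-1}$ be the Littlewood-Paley blocks, with even kernels, and $\|f\|_{B^s_{\infty,\infty}}=\sup_j2^{js}\|\Delta_jf\|_\infty$. The size of the drift may depend on the scale. A \emph{weight} is a non-increasing function $\mu:(0,\infty)\to[2,\infty)$, constant on $[1,\infty)$, such that
\begin{equation}\label{Weight}
\sqrt{\mu(2^{-l}r)}\le\sqrt{\mu(r)}+l\qquad(r>0,\ l\ge0).
\end{equation}
Constants are weights. So is $A(B+\log^+\frac1r)^\beta$ for $A>0$, $0<\beta<2$ and $B$ large enough.

\begin{itemize}
\item[\textbf{[B]}] The drift is divergence free and $v=b+u$, where $u\in L^1([0,T],W^{1,\infty})$ and, for a weight $\mu$,
$$\|\Delta_jb(t)\|_\infty\le\mu(2^{-j})\,2^{j(\alpha-1)}\quad(j\ge-1),\qquad\int_0^T\|\nabla u(t)\|_\infty dt\le1.$$
\end{itemize}
The main case is $u=0$ and $\mu$ constant. The results are expressed through
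\begin{equation}\label{DefH}
H(m)=\begin{cases}m&\text{if }0<\alpha<1,\\ m\log_2m&\text{if }\alpha=1,\\ m^\alpha&\text{if }1<\alpha<2,\end{cases}
\qquad\qquad W(r)=\int_{\min(r,1)}^1\frac{ds}{s\,H(\mu(s))}.
\end{equation}
For $m\ge2$ we have $\max(m,m^\alpha)\le H(m)\le m^2$ and $H(2m)\le4H(m)$.

\subsection*{Presentation of the results}
Weak solutions are bounded solutions of locally finite energy; see Definition \ref{DefWeak}.

\begin{Theorem}[Existence and uniqueness]\label{TheoEx}
Under \textbf{[L]} and \textbf{[B]}, equation \eqref{Eq} has a weak solution with $\|\theta(t)\|_\infty\le\|\theta_0\|_\infty$. The weak solution is unique if $\int_0^1\frac{dr}{r\mu(r)}=\infty$, and hence if $W(0^+)=\infty$.
\end{Theorem}

The main result is the following.

\begin{Theorem}[Modulus of continuity]\label{TheoMain}
Assume \textbf{[L]}, \textbf{[B]} and $W(0^+)=\infty$. There are $c,C>0$, depending only on $n,\alpha,c_1$, such that the weak solution of \eqref{Eq} satisfies, for $0<t\le T$ and $x\ne x'$,
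\begin{equation}\label{Main}
|\theta(t,x)-\theta(t,x')|\le C\|\theta_0\|_\infty\exp\Big(-c\big[W(|x-x'|)-W(t^{1/\alpha})\big]\Big).
\end{equation}
\end{Theorem}

Together with Lemma \ref{LemEmb}, this gives:

\begin{Corollary}[H\"older regularity]\label{Coro}
Assume \textbf{[L]}, $\operatorname{div}v=0$ and $\|v\|_{L^\infty_tB^{1-\alpha}_{\infty,\infty}}\le\mu$ for a constant $\mu\ge2$. Then
$$|\theta(t,x)-\theta(t,x')|\le C\|\theta_0\|_\infty\Big(\frac{|x-x'|}{\min(t,1)^{1/\alpha}}\Big)^{\gamma},\qquad\gamma=\frac c{H(\mu)}.$$
This applies to $v\in L^\infty_tM^{q,a}$ for every $q\ge1$ and $a\ge0$ with $\frac{a-n}q=1-\alpha$. The same estimate holds if $v\in L^p_tB^{1-\alpha+\alpha/p}_{\infty,\infty}$ with $1<p<\infty$, taking $\mu=2+C_p\|v\|^{p/(p-1)}$.
\end{Corollary}

The next theorem shows that only the constants in \eqref{Main} can be improved.

\begin{Theorem}[Optimality]\label{TheoOpt}
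Let $\L=(-\Delta)^{\alpha/2}$. There are positive constants $\mu_*,t_0,c,C$, depending only on $n,\alpha$, with the following property. For every weight $\mu\ge\mu_*$ there are a time independent drift satisfying \textbf{[B]} with $u=0$, and a weak solution with $\theta_0=\sgn x_1$, such that
$$\operatorname*{ess\,osc}_{B(0,r)}\theta(t)\ge c\,e^{-CW(r)}\qquad(0<r\le1,\ 0\le t\le\min(t_0,T)).$$
\end{Theorem}

\begin{Theorem}[Failure at $\alpha=2$]\label{TheoTwo}
Let $n\ge3$ and $\L=-\Delta$. There is $\theta_0\in\mathcal C_c^\infty$ with the following property. For every $\varepsilon>0$, the solutions associated with the divergence free drifts $v\in\mathcal C_c^\infty(\R^n)$ such that $\|v\|_{B^{-1}_{\infty,\infty}}\le\varepsilon$ have no common spatial modulus of continuity on some compact time interval of $(0,\infty)$.
\end{Theorem}

Let us comment on these statements.
\begin{itemize}
\item Corollary \ref{Coro} includes $\alpha=1$. It needs neither the largeness of $q$ nor the symmetry and upper bounds on the kernel assumed in \cite{CM}. For $\alpha\ge1$ the Besov space is strictly larger than $BMO^{1-\alpha}$, and the corollary answers the question of \cite{DS} as regards regularity in space. For $\alpha<1$ and constant $\mu$, H\"older continuity was known; the new points are the generality of $\L$ and the sharpness of the exponent.
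\item For large constant $\mu$, the best exponent is comparable to $1/H(\mu)$. By Remark \ref{RemMorrey} this is still true within $M^{q,a}$ when $q(\alpha-1)<1$. In particular, the best exponent for a drift of size $\mu$ in $L^\infty_tBMO$ and $\alpha=1$, the setting of \cite{CV,KN}, is comparable to $1/(\mu\log\mu)$.
\item For $\alpha<1$, Theorem 2 of \cite{CM} is stated with a range $0<\gamma<\delta$ that does not involve the size of the drift ($\delta$ is the tail exponent of the kernel). Theorem \ref{TheoOpt} shows that it cannot hold for all such $\gamma$: the exponent has to depend on this size.
\item For weights $\mu\ge\mu_*$, the condition $W(0^+)=\infty$ is necessary and sufficient for the continuity of all solutions. Thus a bound $\|\Delta_jv\|_\infty\lesssim(j+2)^\beta2^{j(\alpha-1)}$ guarantees continuity exactly when $\beta\le1/\max(1,\alpha)$.
\item We do not treat kernels depending on $x$, which are allowed in \cite{MM,NNSW}, nor singular L\'evy measures without the lower bound in \textbf{[L]}. We also leave open the best exponent within $M^{q,a}$ when $q(\alpha-1)\ge1$.
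\end{itemize}

The proof of Theorem \ref{TheoMain} goes as follows. As in \cite{KN,CM}, we follow the dual evolution of a concentrated function of mean zero. Its spreading is controlled by entropy, following the moment bound of Nash \cite{N}, whose method was brought to nonlocal drift equations in \cite{MM}. Two observations give the endpoint and the sharp rate. First, the entropy production controls $\alpha/2$ derivatives in $L^1$, which is more than the $\alpha-1$ derivatives lacking in the drift. Second, over $\log\mu$ consecutive scales the entropy increases by only $O(\log\mu)$, so that on average no logarithm is lost. Long jumps then cancel the positive and negative parts, a mechanism familiar from \cite{BL}. The example of Theorem \ref{TheoOpt} uses the odd barriers and the hyperbolic flow of \cite{SVZ}, to which we add a thin multiscale jet.

Section \ref{SecEx} contains the proof of Theorem \ref{TheoEx}. Section \ref{SecHol} proves Theorem \ref{TheoMain}, and Section \ref{SecOpt} proves Theorems \ref{TheoOpt} and \ref{TheoTwo}. Three technical lemmas are placed in the appendices.

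\section{Existence and uniqueness with bounded initial data}\label{SecEx}

Write $\delta_hf=f(\cdot+h)-f$. For $j\ge0$ we have $\Delta_jb=K_j*\Delta_jb$, where $K_j=2^{jn}K(2^j\cdot)$ and $K$ is an even Schwartz function of mean zero. Hence
\begin{equation}\label{Pair}
\Big|\int\Delta_jb\cdot F\Big|\le\|\Delta_jb\|_\infty\int|K_j(h)|\,\|\delta_hF\|_1\,dh.
\end{equation}
Fix $\sigma$ with $\max(0,\alpha-1)<\sigma<\alpha/2$. Since $\|\delta_h(fg)\|_1\le C|h|^\sigma\|f\|_{H^\sigma}\|g\|_{H^\sigma}$, we get
\begin{equation}\label{Pair2}
\sum_{j\ge J}\Big|\int\Delta_jb\,fg\Big|\le\varepsilon_J\|f\|_{H^\sigma}\|g\|_{H^\sigma},\qquad\varepsilon_J=C\sum_{j\ge J}\mu(2^{-j})2^{j(\alpha-1-\sigma)}\underset{J\to\infty}\longrightarrow0.
\end{equation}
This gives a meaning to $\langle v,F\rangle=\int u\cdot F+\sum_j\int\Delta_jb\cdot F$ when $F$ is such a product. With $B_z=B(z,1/2)$ and the Gagliardo seminorm $[\,\cdot\,]$, put
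$$E(t)=\sup_z\|\theta(t)\|_{L^2(B_z)}^2,\qquad D(t)=\sup_z\int_0^t[\theta(s)]^2_{H^{\alpha/2}(B_z)}ds.$$

\begin{Definition}\label{DefWeak}
A weak solution of \eqref{Eq} is a bounded function $\theta$ with $D(T)<\infty$ such that, for all $\phi\in\mathcal C_c^\infty(\R^n)$ and $t\in[0,T]$,
\begin{equation}\label{Weak}
\int\theta(t)\phi=\int\theta_0\phi-\int_0^t\Big(\langle v,\theta\nabla\phi\rangle+\int\theta\,\L^*\phi\Big)ds.
\end{equation}
\end{Definition}

We call the drift \emph{regular} if $b$, $u$ and all their space derivatives are in $L^1_tL^\infty_x$. For such a drift and $\theta_0\in\mathcal C_b^\infty$, equation \eqref{Eq} has a classical solution with bounded space derivatives, which we call a \emph{regular solution}. It is given by
\begin{equation}\label{FK}
\theta(t,x)=\mathbb E\,\theta_0(X_t),\qquad X_s=x+\int_0^sv(t-\tau,X_\tau)d\tau+Y_s,
\end{equation}
where $Y$ is the L\'evy process generated by $-\L$. In particular $\|\theta(t)\|_\infty\le\|\theta_0\|_\infty$.

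\begin{Lemma}[Local energy inequality]\label{LemEn}
Every regular solution satisfies
\begin{equation}\label{Energy}
E(t)+D(t)\le CE(0)+C\int_0^t(1+\|u(s)\|_\infty)E(s)\,ds,
\end{equation}
with $C=C(n,\alpha,\L,\mu)$. If $\int_0^1\frac{dr}{r\mu(r)}=\infty$, so does every weak solution.
\end{Lemma}

\begin{proof}
Let $\chi\ge0$ be a bump function equal to $1$ on $B_z$, and let $\tilde\chi$ be a bump function equal to $1$ within distance $2$ of $\operatorname{supp}\chi$. Both are translates of fixed functions. Put $f=\tilde\chi\theta$. Since $2\theta\L\theta-\L(\theta^2)\ge\int(\delta_h\theta)^2\pi_0(h)dh$, a regular solution satisfies
$$\frac d{dt}\int\chi\theta^2+c_1[\theta]^2_{H^{\alpha/2}(B_z)}\le-\int\theta^2\L^*\chi-\langle v,f^2\nabla\chi\rangle.$$
The function $\L^*\chi$ is the sum of a bounded compactly supported function and of the convolution of $\chi$ with a finite measure. So the first term on the right is at most $CE$. By \eqref{Pair2} and interpolation, the second is at most $\varepsilon\|f\|_{H^{\alpha/2}}^2+C_\varepsilon(1+\|u\|_\infty)E$. A partition of unity gives $\int_0^t\|f\|^2_{H^{\alpha/2}}\le CD(t)+C\int_0^tE$. Integrating, taking the supremum over $z$ and choosing $\varepsilon$ small yields \eqref{Energy}.

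Now let $\theta$ be a weak solution. Let $\phi_j=2^{jn}\phi(2^j\cdot)$ be a non-negative mollifier supported in $B(0,2^{-j})$. Then $\theta*\phi_j$ solves the equation with drift $v*\phi_j$ and a source term, which near $\operatorname{supp}\chi$ equals $\nabla\cdot\mathcal R_j$, where
$$\mathcal R_j=(vf)*\phi_j-(v*\phi_j)(f*\phi_j).$$
The preceding bounds hold uniformly in $j$, with an additional error at most $2\int_0^T\|\nabla(\chi\,f*\phi_j)\|_2\|\mathcal R_j\|_2dt$. By Lemma \ref{LemCom} this error tends to $0$ along a subsequence. We pass to the limit by Fatou's lemma, for fixed $z$, and conclude as before.
\end{proof}

\begin{Lemma}[Stability]\label{LemStab}
Let $\theta^k$ be regular solutions whose drifts $b^k+u^k$ satisfy \textbf{[B]} with a common weight, with $u^k$ bounded in $L^1_tL^\infty_x$. Suppose that $u^k\to u$ and $\Delta_jb^k\to\Delta_jb$ in $L^1_{loc}$ for each $j$, and that $\theta_0^k\to\theta_0$ boundedly a.e. Then, along a subsequence, $\theta^k(t)\rightharpoonup\theta(t)$ weak-$*$ for every $t$, where $\theta$ is a weak solution with drift $b+u$ and datum $\theta_0$.
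\end{Lemma}

\begin{proof}
The $\theta^k$ are uniformly bounded, and so are their energies $D(T)$ by \eqref{Energy}. Take a weak-$*$ limit in space-time. In \eqref{Weak}, the terms containing $u^k$ or a single block $\Delta_jb^k$ converge. The sum over $j\ge J$ is uniformly small by \eqref{Pair2}. Hence the right-hand side of \eqref{Weak} converges for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoEx}]
Mollifying $b$, $u$ and $\theta_0$ in space preserves \textbf{[B]}, so Lemma \ref{LemStab} gives existence. The difference of two weak solutions satisfies \eqref{Energy} with $E(0)=0$, and vanishes by Gronwall's lemma.
\end{proof}

\begin{Remark}
The proof of Lemma \ref{LemStab} is unchanged if $\L$ is replaced by $\L-\varepsilon_k\Delta$ with $\varepsilon_k\to0$. Thus the vanishing viscosity solutions of \cite{CM} are weak solutions in the present sense.
\end{Remark}

\section{H\"older Regularity}\label{SecHol}

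In this section constants depend only on $n,\alpha,c_1$. Let $\L_0$ be the operator with $Q=0$ and $\nu=\pi_0(y)dy$.

By Lemma \ref{LemStab} and uniqueness, it suffices to prove \eqref{Main} for regular solutions. We may assume $T\le1$, by restarting at time $t-1$. We may also assume $\L=\L_0$, by a conditioning argument in the spirit of \cite{KP}. Indeed, in \eqref{FK} we can write $Y=Y^0+Z$, with independent L\'evy processes and $Y^0$ generated by $-\L_0$. Given $Z$, the conditional expectation of $\theta_0(X_t)$ is the value at $(t,x)$ of the solution with operator $\L_0$, datum $\theta_0(\cdot+Z_t)$ and drift $v(s,\cdot+Z_{t-s})$. This drift is regular and satisfies \textbf{[B]} with the same weight. So \eqref{Main} follows by taking expectations.

Fix $t$, write $v(s)$ for $v(t-s)$, and consider the dual equation
\begin{equation}\label{Dual}
\partial_s\psi+\nabla\cdot(v\psi)+\L_0\psi=0.
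\end{equation}
Its solution with datum $\psi_0\in\mathcal C_c^\infty$ is the expectation of the push-forward of $\psi_0$ by the flow \eqref{FK}. This flow preserves volume and has bounded derivatives, and $Y^0$ has moments of all orders. Thus $\psi(s)$ is bounded in the Schwartz class, and \eqref{Dual} preserves order and integrals. Differentiating in $s$ gives the transfer identity
\begin{equation}\label{Transfer}
\int\theta(t)\psi_0=\int\theta(t-s)\psi(s).
\end{equation}

\begin{Theorem}[Evolution of a molecule]\label{TheoMol}
There are constants $K_0$ and $c_2>0$ with the following property. Let $r>0$, $m=\mu(r)$ and $s_1=mr^\alpha$, and assume $m^{K_0}r\le1$ and $s_1\le t$. Let $p,\psi$ solve \eqref{Dual} with data in $\mathcal C_c^\infty$ such that
$$|\psi_0|\le p_0,\qquad\int p_0=1,\qquad\int\psi_0=0,\qquad\operatorname{diam}(\operatorname{supp}p_0)\le2r.$$
Then there is $z\in\R^n$ such that
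\begin{equation}\label{Mol}
\int|y-z|^{\alpha/2}p(s_1,y)dy\le2(m^{K_0}r)^{\alpha/2},\qquad\|\psi(s_1)\|_1\le1-\eta,\qquad\text{where }\eta=c_2\frac{\log m}{H(m)}.
\end{equation}
\end{Theorem}

We first deduce the main result from this one.

\begin{proof}[Proof of Theorem \ref{TheoMain}]
Put $\omega=e^{-c_0W}$, with $0<c_0\le\alpha/2$ to be chosen. Then $\omega(\lambda r)\le\lambda^{c_0}\omega(r)$ for $\lambda\ge1$. Since $\eta\ge c\,m^{-2}$, we can fix $K\ge K_0$ such that, for every $m\ge2$,
\begin{equation}\label{ChoiceK}
8m^{-(K-K_0)\alpha/2}\le\eta/4,\qquad1-m^{1-\alpha K}\ge e^{-\eta/4}.
\end{equation}
If $m=\mu(r)$ and $r\le s\le m^Kr$, then \eqref{Weight} gives $\sqrt{\mu(s)}\ge\max(\sqrt2,\sqrt m-K\log_2m)\ge c_K\sqrt m$. Hence $W(r)-W(m^Kr)\le C_K\log m/H(m)$. We fix $c_0$ so small that
\begin{equation}\label{Choicec}
\omega(m^Kr)\le e^{\eta/4}\omega(r)\qquad\text{for all }r>0.
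\end{equation}
Set
$$\mathcal Q(t,x,x')=\frac{\omega(t^{1/\alpha})}{\omega(|x-x'|)}|\theta(t,x)-\theta(t,x')|,\qquad\mathcal A=\sup\mathcal Q.$$
Since $\theta$ is bounded and Lipschitz in space, $\mathcal A<\infty$, and $\mathcal Q\to0$ uniformly as $|x-x'|\to0$. Let $r=|x-x'|$ and $m=\mu(r)$.

If $t^{1/\alpha}\le m^Kr$, then \eqref{Choicec} gives $\mathcal Q\le C\|\theta_0\|_\infty$.

Otherwise $\varrho:=m^Kr<1$ and $s_1\le m^{1-\alpha K}t$. We apply Theorem \ref{TheoMol} with
$$p_0=\tfrac12\big(\phi_j(\cdot-x)+\phi_j(\cdot-x')\big),\qquad\psi_0=\tfrac12\big(\phi_j(\cdot-x)-\phi_j(\cdot-x')\big),$$
and $j$ large. Let $t'=t-s_1$ and $\mathcal A'=\mathcal A/\omega(t'^{1/\alpha})$. Let $\bar\theta$ be the midpoint of the range of $\theta(t')$ on $B(z,\varrho/2)$. In this ball, $2|\theta(t',y)-\bar\theta|\le\mathcal A'\omega(\varrho)$. Outside it,
$$|\theta(t',y)-\bar\theta|\le\mathcal A'\omega(2|y-z|)\le\mathcal A'\omega(\varrho)(2|y-z|/\varrho)^{\alpha/2}.$$
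Using \eqref{Transfer}, $\int\psi=0$, $|\psi|\le p$ and \eqref{Mol}, we obtain
$$2\Big|\int\theta(t)\psi_0\Big|\le\mathcal A'\omega(\varrho)\big(1-\eta+8m^{-(K-K_0)\alpha/2}\big)\le\mathcal A'\omega(\varrho)e^{-3\eta/4}.$$
The left-hand side tends to $|\theta(t,x)-\theta(t,x')|$ as $j\to\infty$. Moreover $\omega(t^{1/\alpha})/\omega(t'^{1/\alpha})\le t/t'\le e^{\eta/4}$ by \eqref{ChoiceK}. With \eqref{Choicec}, this gives $\mathcal Q\le e^{-\eta/4}\mathcal A$.

Suppose $\mathcal A>0$. Along a maximizing sequence $r$ stays away from $0$, so $\eta$ does too. The second case therefore occurs only finitely often, and $\mathcal A\le C\|\theta_0\|_\infty$.
\end{proof}

The rest of the section proves Theorem \ref{TheoMol}. We write $H=H(m)$.

\subsection{Entropy estimates}
Define
$$S(s)=-\int p\log p,\qquad I(s)=\iint\big(\sqrt{p(x)}-\sqrt{p(y)}\big)^2\pi_0(x-y)\,dx\,dy.$$

\begin{Lemma}\label{LemEnt}
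For $0\le s\le s'\le t$ and $h\in\R^n$,
$$\text{\rm(a)}\ \int_s^{s'}I\le S(s')-S(s),\qquad\text{\rm(b)}\ S(s)\ge\frac n\alpha\log s-C_0,\qquad\text{\rm(c)}\ \|\delta_hp\|_1\le C(|h|^{\alpha/2}+|h|)\sqrt I.$$
\end{Lemma}

\begin{proof}
(a) Differentiate $-\int[(p+\varepsilon)\log(p+\varepsilon)-\varepsilon\log\varepsilon]$ in time. The drift does not contribute, since it is divergence free. As $(a-a')\log(a/a')\ge4(\sqrt a-\sqrt{a'})^2$, the derivative is at least $\iint(\sqrt{p(x)+\varepsilon}-\sqrt{p(y)+\varepsilon})^2\pi_0(x-y)$. Integrate and let $\varepsilon\to0$, using the decay of $p$ and Fatou's lemma.

(b) The symbol of $\L_0$ is comparable to $\min(|\xi|^2,|\xi|^\alpha)$. Splitting frequencies at $\lambda\ge1$ gives $\|p\|_2^2\le C\lambda^n+C\lambda^{-\alpha}\int p\L_0p$. So $y=\|p\|_2^2$ is non-increasing, and $y'\le-cy^{1+\alpha/n}$ whenever $y$ exceeds a constant. Thus $y\le Cs^{-n/\alpha}$ for $s\le1$, and $S\ge-\log y$ by Jensen's inequality.

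(c) By Cauchy-Schwarz, $\|\delta_hp\|_1\le2\|\delta_h\sqrt p\|_2$. Now use Plancherel's formula and
$$|e^{ih\cdot\xi}-1|^2\le C(|h|^\alpha+|h|^2)\min(|\xi|^2,|\xi|^\alpha).\qedhere$$
\end{proof}

\subsection{Concentration condition}
We measure concentration with
\begin{equation}\label{DefPhi}
\Phi(z)=(1+|z|^2)^{\alpha/4}-1,\qquad\text{for which}\quad\tfrac\alpha2\Phi\le z\cdot\nabla\Phi=|z||\nabla\Phi|\le\tfrac\alpha2(1+\Phi).
\end{equation}
This function is globally $\frac\alpha2$-H\"older, with bounded first and second derivatives. Hence $\Phi_R=\Phi(\cdot/R)$ satisfies $\|\L_0\Phi_R\|_\infty\le CR^{-\alpha}$. Put
$$N=\iint\Phi_R(x-y)p(x)p(y)\,dx\,dy,\qquad\Theta=\|\nabla u\|_\infty+HR^{-\alpha}+\sqrt{HI}\,R^{-\alpha/2}.$$
The next lemma is where the function $H$ arises.

\begin{Lemma}\label{LemDrift}
If $r\le R\le1$, then
$$\Big|\iint\nabla\Phi_R(x-y)\cdot(v(x)-v(y))\,p(x)p(y)\,dx\,dy\Big|\le C(1+N)\Theta.$$
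\end{Lemma}

\begin{proof}
Let $2^{-J-1}<R\le2^{-J}$. The field $u+\sum_{j\le J}\Delta_jb$ has Lipschitz constant at most $\|\nabla u\|_\infty+CmR^{-\alpha}$. By \eqref{DefPhi}, its contribution is at most $C(1+N)\Theta$.

For $j=J+l$ with $l\ge1$, \eqref{Weight} gives $\|\Delta_jb\|_\infty\le C(m+l^2)2^{l(\alpha-1)}R^{1-\alpha}$. This block contributes $2\int\Delta_jb\cdot gp$, where $g=\nabla\Phi_R*p$ satisfies $|g|\le C/R$ and $|\nabla g|\le C/R^2$. We have $\|gp\|_1\le C/R$. By Lemma \ref{LemEnt}(c), we also have
$$\int|K_j(h)|\,\|\delta_h(gp)\|_1dh\le\frac CR\big(2^{-l}+2^{-j\alpha/2}\sqrt I\big)\le\frac CR\,2^{-l\alpha/2}\big(1+R^{\alpha/2}\sqrt I\big).$$
Use the first bound when $2^l\le m$, and the second one with \eqref{Pair} when $2^l>m$. The sum over $l$ is then at most
$$CR^{-\alpha}\Big[m\sum_{2^l\le m}2^{l(\alpha-1)}+\big(1+R^{\alpha/2}\sqrt I\big)\sum_{2^l>m}(m+l^2)2^{-l(1-\alpha/2)}\Big].$$
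The first term in the bracket is at most $CH$. Since $\alpha<2$, the last sum is at most $Cm^{\alpha/2}\le C\sqrt H$.
\end{proof}

For a constant $A\ge2$, we now let the radius depend on time:
\begin{equation}\label{DefR}
M(s)=(2r)^{\alpha/2}+A\sqrt H\Big(\sqrt s+\int_0^s\sqrt I\Big),\qquad R(s)=M(s)^{2/\alpha}\exp\Big(A\int_0^s\|\nabla u\|_\infty\Big).
\end{equation}
By \textbf{[B]}, $M^{2/\alpha}\le R\le e^AM^{2/\alpha}$. Since $M\ge2\sqrt{Hs}$, we have $M'/M\ge A(H/M^2+\sqrt{HI}/M)$, and therefore $R'/R\ge A\Theta$.

Let $[0,s_*]$ be the largest subinterval of $[0,s_1]$ on which $R\le1$. On it, \eqref{Dual}, \eqref{DefPhi} and Lemma \ref{LemDrift} give
$$N'\le\Big(C(1+N)-\frac\alpha2AN\Big)\Theta,$$
with $C$ independent of $A$. Fix $A\ge4C/\alpha$. Then $N'\le0$ whenever $N\ge1$. Since $N(0)\le\sqrt2-1$, we obtain $N\le1$ on $[0,s_*]$. So for each such $s$ there is a point $z(s)$ with
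\begin{equation}\label{Conc}
\int\Phi_{R(s)}(y-z(s))\,p(s,y)dy\le1.
\end{equation}
Gibbs' inequality, with the probability density $cR^{-n}e^{-\Phi_R(\cdot-z)}$, now gives $S\le n\log R+C$. Put $Y(s)=M(s)/\sqrt s\ge1$ and $\kappa(s)=S(s)-\frac n\alpha\log s+C_0$. With Lemma \ref{LemEnt}(b), we have
\begin{equation}\label{Kappa}
0\le\kappa\le C(1+\log Y).
\end{equation}

\subsubsection*{1) Pointwise bound on the radius}
By Fubini's theorem, Lemma \ref{LemEnt}(a) and $\kappa\ge0$,
$$\int_0^s\sqrt\tau\,I(\tau)d\tau\le\int_0^s\frac{S(s)-S(\tau)}{2\sqrt\tau}d\tau\le\sqrt s\Big(\kappa(s)+\frac{2n}\alpha\Big).$$
Since $2\sqrt I\le\tau^{-1/2}+\tau^{1/2}I$, it follows from \eqref{DefR} and \eqref{Kappa} that
\begin{equation}\label{BoundM}
M\le(2r)^{\alpha/2}+C\sqrt{Hs}\,(1+\log Y).
\end{equation}
Using $1+\log Y\le2\sqrt Y$ and Young's inequality, we deduce
\begin{equation}\label{BoundM2}
M\le C(r^{\alpha/2}+H\sqrt s),\qquad\text{and hence}\qquad R\le Cm^{5/\alpha}r\quad\text{on }[0,s_*].
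\end{equation}
Fix $\Lambda\ge1$ with $\Phi(z)\ge8$ for $|z|\ge\Lambda$. Since $m\ge2$, we can choose $K_0$ so that \eqref{BoundM2} implies $2\Lambda R\le m^{K_0}r\le1$. Then $s_*=s_1$, and \eqref{Conc} proves the first inequality of \eqref{Mol}.

\subsubsection*{2) Averaged bound on the radius}
Let $s_0=r^\alpha$, so that $s_1/s_0=m$. On $[s_0,s_1]$, \eqref{BoundM2} gives $Y\le CH$, so $\kappa\le C\log m$. By \eqref{BoundM} and Lemma \ref{LemEnt}(a),
$$Y(s_0)\le C\sqrt H\log m,\qquad\int_{s_0}^{s_1}I\le C\log m.$$
An integration by parts yields
$$\int_{s_0}^{s_1}Y\frac{ds}s\le2Y(s_0)+2\int_{s_0}^{s_1}\frac{M'}{\sqrt s}ds\le2Y(s_0)+A\sqrt H\int_{s_0}^{s_1}\Big(\frac2s+I\Big)ds\le C\sqrt H\log m.$$
The measure $ds/s$ has mass $\log m$ on $[s_0,s_1]$. So Jensen's inequality gives
\begin{equation}\label{Clock}
\int_{s_0}^{s_1}R^{-\alpha}ds\ge c\int_{s_0}^{s_1}Y^{-2}\frac{ds}s\ge c\,\frac{\log m}H.
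\end{equation}

\subsection{The $L^1$ estimate}
Let $\varsigma=1$ where $\psi>0$ and $\varsigma=-1$ elsewhere. The derivatives of $\psi$ vanish a.e.\ on $\{\psi=0\}$, and $\operatorname{div}v=0$. Hence, for a.e.\ $s$,
$$\frac d{ds}\|\psi\|_1=-\int\varsigma\,\L_0\psi=-2\iint_{\psi(x)>0\ge\psi(y)}\big(\psi_+(x)+\psi_-(y)\big)\pi_0(x-y)\,dx\,dy\le0.$$
Suppose that $\|\psi(s)\|_1\ge3/4$, and let $B=B(z(s),\Lambda R(s))$. We have $\int\psi_\pm\ge3/8$. By \eqref{Conc}, $\int_{B^c}|\psi|\le\int_{B^c}p\le1/8$. So $\int_B\psi_\pm\ge1/4$. As $B$ has diameter at most $1$, restricting the double integral to $B\times B$ gives
$$\frac d{ds}\|\psi\|_1\le-cR^{-n-\alpha}\Big(|B\cap\{\psi\le0\}|\int_B\psi_++|B\cap\{\psi>0\}|\int_B\psi_-\Big)\le-c'R^{-\alpha}.$$
With \eqref{Clock}, we conclude that $\|\psi(s_1)\|_1\le\max(\frac34,1-c\log m/H)$. Since $\log m\le H$, this is the second inequality of \eqref{Mol}. Theorem \ref{TheoMol} is proved.\hfill$\square$

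\section{Optimality}\label{SecOpt}

\subsection{The case $0<\alpha<2$: proof of Theorem \ref{TheoOpt}}
We work in $\R^2$. For $n>2$, all functions are taken independent of $x_3,\dots,x_n$. Constants depend only on $n,\alpha$, and $\mu_*$ is large.

It is enough to obtain \textbf{[B]} with $C\mu$ in place of $\mu$, because we can then apply the construction to $\mu/C$. We also replace $\sqrt{\mu(r)}$ by a smooth average of $\sqrt{\mu(2^\tau r)}$ over $\tau\in(0,1)$. These two changes alter $W$ by bounded factors. After the second one, $\mu$ is smooth and
\begin{equation}\label{Smooth}
r|\mu'|+r^2|\mu''|\le C\sqrt\mu.
\end{equation}

\subsubsection*{1) The drift}
Let $\zeta$ be smooth and non-increasing, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Let $G$ be smooth and odd, concave on $[0,\infty)$, constant on $[1,\infty)$, with $G(z)=z$ for $|z|\le1/2$. Write $r=|x_1|$ and $\xi=x_2/x_1$. For $0<\delta\le1/8$, define
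$$P(r)=\int_0^r\mu(s)s^{1-\alpha}\zeta(s)ds,\qquad F(\xi)=\zeta(|\xi|)\sum_{1\le2^l\le\mu(\delta)}2^{-l(2-\alpha)}G(2^l\xi),$$
$$\Psi_\delta=\big(1-\zeta(2r/\delta)\big)P(r)F(\xi),\qquad v_\delta=A(\partial_2\Psi_\delta,-\partial_1\Psi_\delta),$$
where the constant $A$ will be chosen below. The field $v_\delta$ is regular and divergence free, and it is symmetric under the reflection $x_1\mapsto-x_1$. By \eqref{Weight}, $P(r)\simeq\mu(r)r^{2-\alpha}=rP'(r)$ for $r\le1$.

Let $\ell=2^{-l}\min(r,1)$. The $l$-th term of $\Psi_\delta$ is bounded by $C\mu(r)\ell^{2-\alpha}$, and its Hessian by $C\mu(r)\ell^{-\alpha}$. If $r\ge2|h|$, it follows that
$$|\Psi_\delta(x+h)+\Psi_\delta(x-h)-2\Psi_\delta(x)|\le C\mu(|h|)\sum_l\min(\ell^{2-\alpha},|h|^2\ell^{-\alpha})\le C\mu(|h|)|h|^{2-\alpha}.$$
If $r<2|h|$, the same bound follows from $|\Psi_\delta|\le CP$. Integrate it against the even kernel of $\Delta_j$ for $j\ge0$, and use $\|\Psi_\delta\|_\infty\le C\mu(1)$ for $j=-1$. With \eqref{Weight} and Bernstein's inequality, we get
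$$\|\Delta_jv_\delta\|_\infty\le CA\,\mu(2^{-j})2^{j(\alpha-1)}.$$
As $\delta\to0$, $\Psi_\delta$ converges uniformly. So each $\Delta_jv_\delta$ converges uniformly to the block of a divergence free drift $v$ that obeys the same bound.

\subsubsection*{2) The barrier}
With $\Phi$ as in \eqref{DefPhi} and $\delta'=\min(\delta,1/\|v_\delta\|_\infty)$, set
$$\varepsilon(r)=\frac1{\mu(r)},\qquad g=\varepsilon^\alpha\Phi(\xi/\varepsilon),\qquad\Omega(r)=\exp\Big(-\int_r^\infty\frac{\zeta(s)\,ds}{sH(\mu(s))}\Big),$$
$$V=1-\lambda t-4\xi^2-g-\frac\delta r-\delta'r,\qquad U=\sgn(x_1)\,\Omega(r)\,V_+,\qquad0\le t\le t_0:=\frac1{2\lambda}.$$
The function $U$ is odd in $x_1$, and its support lies in $\{\delta\le r\le1/\delta',\ |\xi|\le1/2\}$. We claim that, for suitable constants $A$ and $\lambda$,
\begin{equation}\label{Sub}
\partial_tU-v_\delta\cdot\nabla U+(-\Delta)^{\alpha/2}U\le0\qquad\text{where }x_1>0\text{ and }V>0.
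\end{equation}

In this region, in the coordinates $(r,\xi)$, we have $v_\delta\cdot\nabla=\frac Ar(PF'\partial_r-P'F\partial_\xi)$. There $F'\ge0$, and $F/\xi\ge F'$ by concavity. By \eqref{DefPhi},
$$\partial_rg=\frac{\varepsilon'}\varepsilon\,\varepsilon^\alpha(\alpha\Phi-z\Phi')\big|_{z=\xi/\varepsilon}\le\frac{\varepsilon'}\varepsilon\,\xi\partial_\xi g.$$
Furthermore $P\varepsilon'/\varepsilon\le P'/2$. Indeed $\varepsilon'=0$ for $r\ge1$, while for $r\le1$ this follows from \eqref{Smooth} because $\mu_*$ is large. Consequently
\begin{equation}\label{Gain}
v_\delta\cdot\nabla U\ge\frac{A\Omega F'}r\Big[\frac Pr\Big(\frac{r\Omega'}\Omega V+\frac\delta r\Big)+\frac{P'}2\,\xi\partial_\xi g\Big]-\Omega.
\end{equation}
The bracket is non-negative. For $r\le1$, the first term on the right is at least $cA\Omega r^{-\alpha}\mathcal G$, where
$$\mathcal G=\mu F'(\xi)\Big[\frac{V+\delta/r}{H(\mu)}+\xi\partial_\xi g\Big],\qquad\mu=\mu(r)\le\mu(\delta).$$
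We check that $\mathcal G\ge c$.
\begin{itemize}
\item If $|\xi|\le\varepsilon$, then $V+\delta/r\ge1/4$ and $\mu F'\ge\mu\sum_{1\le2^l\le\mu/2}2^{l(\alpha-1)}\ge cH(\mu)$.
\item If $\varepsilon\le|\xi|\le1/2$, the largest $l$ with $2^l|\xi|\le1/2$ gives $F'\ge c|\xi|^{1-\alpha}$. Also $\xi\partial_\xi g\ge c(\varepsilon|\xi|)^{\alpha/2}$. Hence $\mathcal G\ge c(|\xi|/\varepsilon)^{1-\alpha/2}\ge c$.
\end{itemize}
By Lemma \ref{LemBar}, $(-\Delta)^{\alpha/2}U\le C_1r^{-\alpha}\Omega$, with $C_1$ independent of $A$ and $\lambda$. So the left-hand side of \eqref{Sub} is at most
$$\Omega\big(-\lambda+1+C_1r^{-\alpha}-cAr^{-\alpha}\mathbf 1_{r\le1}\big).$$
The choice $A=C_1/c$, $\lambda=C_1+1$ proves \eqref{Sub}.

\subsubsection*{3) Comparison}
Choose $\theta_0^\delta\in\mathcal C_c^\infty(\R^2)$ odd in $x_1$, with values in $[0,1]$ for $x_1>0$, and equal to $1$ on $[\delta,1/\delta']\times[-1/\delta',1/\delta']$. The regular solution $\theta^\delta$ with drift $v_\delta$ is odd in $x_1$. By \eqref{FK}, it tends to $0$ at infinity, uniformly for $t\le t_0$.

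We use the odd comparison argument of \cite{SVZ}. Suppose that a function $d$, odd in $x_1$, has a positive maximum over $\{x_1>0\}$ at a point $x$ near which it is smooth. With $\bar y=(-y_1,y_2)$ and $k(y)=c_\alpha|y|^{-2-\alpha}$,
$$(-\Delta)^{\alpha/2}d(x)=\int_{y_1>0}(d(x)-d(y))\big(k(x-y)-k(x-\bar y)\big)dy+2d(x)\int_{y_1>0}k(x-\bar y)dy>0.$$
At a positive maximum of $d$ over $[0,t_0]\times\{x_1>0\}$, reached at a positive time, we therefore have $\partial_td-v_\delta\cdot\nabla d+(-\Delta)^{\alpha/2}d>0$.

Taking $d=-\theta^\delta$ shows that $\theta^\delta\ge0$ for $x_1>0$. Take next $d=U-\theta^\delta$. A positive maximum would be reached where $V>0$, which contradicts \eqref{Sub}. Thus $\theta^\delta\ge U$ for $x_1>0$.

Let $\delta\to0$. Lemma \ref{LemStab} provides a weak solution $\theta$ with drift $v$ and datum $\sgn x_1$. It is odd in $x_1$, and for $t\le t_0$ it satisfies $\theta(t,x)\ge\Omega(x_1)/4$ a.e.\ on the open set $\{0<x_1,\ |x_2|<\varepsilon(x_1)x_1\}$. Since $\Omega(r/4)\ge ce^{-W(r)}$ for $r\le1$, the theorem follows.\hfill$\square$

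\begin{Remark}\label{RemMorrey}
For constant $\mu$ and $q(\alpha-1)<1$, this drift also satisfies $\|v\|_{M^{q,a}}\le C_q\mu$, where $\frac{a-n}q=1-\alpha$. For $\alpha<1$ the space is $\mathcal C^{1-\alpha}=B^{1-\alpha}_{\infty,\infty}$. For $\alpha>1$ we have $|F'|\le C|\xi|^{1-\alpha}$, hence $|v|\le C\mu|x_2|^{1-\alpha}$, which suffices. For $\alpha=1$ we have $|F'|\le C\log(4/|\xi|)$ and $|F''|\le C/|\xi|$ on $|\xi|\le2$. So $|v_2|\le C\mu$, while $v_1$ is even in $x_2$ and satisfies $|\nabla v_1|\le C\mu/|x_2|$ and $|v_1|\le C\mu(1+\log^+\frac1{|x_2|})$. These bounds give $\|v\|_{bmo}\le C\mu$.
\end{Remark}

\subsection{The case $\alpha=2$: proof of Theorem \ref{TheoTwo}}
The idea is that many weak shear flows can imitate a thin, perfectly conducting wire. We detect this with oscillating test functions, as in homogenization theory \cite{T}.

Write $x=(x_1,x')$. Take $\phi_0\in\mathcal C_c^\infty$ non-constant on the segment $\mathcal S=\{|x_1|<1,\ x'=0\}$, and let $\theta_0=(1-\Delta)\phi_0$. Suppose that, for some $\varepsilon$, a common modulus exists on every compact time interval. Then the functions $w=\int_0^\infty e^{-t}\theta(t)dt$ are uniformly bounded and equicontinuous. They satisfy
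\begin{equation}\label{Ell}
w-\Delta w-v\cdot\nabla w=\theta_0,\qquad\|w\|_{H^1}\le\|\theta_0\|_2.
\end{equation}
Let $g\in\mathcal C_c^\infty$ be positive in the tube $\mathcal T_\delta=\{|x_1|<1,\ |x'|<\delta\}$ and zero outside it. Put
$$\Sigma_N=\sum_{k=N+1}^{2N}\sin(2^kx_2),\qquad\Psi_N=N^{-1/4}g\,\Sigma_N,\qquad v_N=(\partial_2\Psi_N,-\partial_1\Psi_N,0,\dots,0).$$
Since $\|\Delta_j(g\sin2^kx_2)\|_\infty\le C_g2^{-|j-k|}$, we have $\|v_N\|_{B^{-1}_{\infty,\infty}}\le C_gN^{-1/4}\le\varepsilon$ for large $N$. Along a subsequence, the corresponding $w_N$ converge locally uniformly to some $w^\delta$.

Let $\Xi_N(x_2)$ be the primitive of $N^{-3/4}\Sigma_N$ with mean zero, so that $\|\Xi_N\|_\infty\le2^{-N}$. For $\phi\in\mathcal C_c^\infty(\mathcal T_\delta)$ we have $\|\phi\,\Xi_N\|_{H^1}\le CN^{-1/4}$. Testing \eqref{Ell} with $\phi\,\Xi_N$ therefore gives $\int w_N\,v_N\cdot\nabla(\phi\,\Xi_N)\to0$. Integrate by parts in $x_2$ in the term containing $\partial_2\Psi_N$, and discard the terms carrying an undifferentiated factor $\Xi_N$, which are $O(N2^{-N})$. This leaves
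$$\int w_N\,\partial_1(g\phi)\,\frac{\Sigma_N^2}N\longrightarrow0.$$
The function $\Sigma_N^2/N$ is non-negative, with period $2\pi2^{-N}$ and mean $1/2$. Hence $\int w^\delta\partial_1(g\phi)=0$, that is, $\partial_1w^\delta=0$ in $\mathcal T_\delta$. Outside $\overline{\mathcal T_\delta}$ we have $(1-\Delta)w^\delta=\theta_0$.

Let $\delta\to0$ along a subsequence. We obtain a continuous function $w\in H^1$ that is constant on $\mathcal S$ and solves $(1-\Delta)w=\theta_0$ outside $\overline{\mathcal S}$. A segment has zero $H^1$-capacity when $n\ge3$. So the equation holds in $\R^n$ and $w=\phi_0$, which is a contradiction.\hfill$\square$

\appendix
\section{Estimates on the drift}

The local Morrey-Campanato norm of \cite{CM} is
$$\|f\|_{M^{q,a}}=\sup_{x,\,r<1}\Big(r^{-a}\int_{B(x,r)}|f-\bar f_{B(x,r)}|^q\Big)^{1/q}+\sup_{x,\,r\ge1}\Big(r^{-a}\int_{B(x,r)}|f|^q\Big)^{1/q}.$$

\begin{Lemma}\label{LemEmb}
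{\rm(i)} If $q\ge1$ and $\frac{a-n}q=1-\alpha$, then $\|f\|_{B^{1-\alpha}_{\infty,\infty}}\le C\|f\|_{M^{q,a}}$.

{\rm(ii)} If $1<p<\infty$ and $v\in L^p_tB^{1-\alpha+\alpha/p}_{\infty,\infty}$ is divergence free, then \textbf{[B]} holds with the constant weight $2+C_p\|v\|^{p/(p-1)}$.
\end{Lemma}

\begin{proof}
(i) Let $r=2^{-j}\le1$. By H\"older's inequality and a chain of overlapping balls, the mean of $|f-\bar f_{B(x,r)}|$ over $B(y,r)$ is at most $C(1+|x-y|/r)r^{1-\alpha}\|f\|_{M^{q,a}}$. The kernel of $\Delta_j$ has mean zero and decays rapidly at scale $r$, so $|\Delta_jf(x)|\le Cr^{1-\alpha}\|f\|_{M^{q,a}}$. For $j=-1$, use the bound on unit balls.

(ii) Let $f(t)=\|v(t)\|_{B^{1-\alpha+\alpha/p}_{\infty,\infty}}$ and $\lambda>0$. Let $u(t)$ be the sum of the blocks $\Delta_jv(t)$ for which $f(t)2^{-j\alpha/p}>\lambda$, and let $b=v-u$. Then $\|\Delta_jb\|_\infty\le C\lambda2^{j(\alpha-1)}$, and
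$$\|u(t)\|_{W^{1,\infty}}\le Cf(t)\sum_{2^{j\alpha}<(f(t)/\lambda)^p}2^{j\alpha(1-1/p)}\le C_p\lambda^{1-p}f(t)^p.$$
Choose $\lambda^{p-1}=C_p\|f\|_{L^p}^p$.
\end{proof}

The next lemma is a commutator estimate of the type introduced in \cite{CET}.

\begin{Lemma}\label{LemCom}
Assume \textbf{[B]} and $\int_0^1\frac{dr}{r\mu(r)}=\infty$, and let $f\in L^2_tH^{\alpha/2}\cap L^\infty_tL^2$. With the notation of the proof of Lemma \ref{LemEn},
$$\liminf_{j\to\infty}\int_0^T\|\nabla(\chi\,f*\phi_j)\|_2\|\mathcal R_j\|_2\,dt=0.$$
\end{Lemma}

\begin{proof}
At a fixed time, put $\varpi_j=2^{-j}\|f\|_2+\sup_{|h|\le2^{-j}}\|\delta_hf\|_2$ and $d_j=2^{j\alpha/2}\varpi_j$. Then $\sum_{j\ge0}d_j^2\le C\|f\|^2_{H^{\alpha/2}}$ and $\|\nabla(\chi\,f*\phi_j)\|_2\le C2^j\varpi_j$.

We have $\mathcal R_j(x)=\langle v,F_x\rangle$, where $F_x(y)=\phi_j(x-y)(f(y)-f*\phi_j(x))$. This function has mean zero and is supported in $B(x,2^{-j})$. By Minkowski's inequality, for $l>j$,
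$$\big\|\|F_x\|_1\big\|_{L^2_x}\le C\varpi_j,\qquad\big\|\|\delta_hF_x\|_1\big\|_{L^2_x}\le C(1+2^l|h|)(\varpi_l+2^{j-l}\varpi_j).$$
The second bound follows from the product rule for $\delta_h$ when $|h|\le2^{-l}$, and then from subadditivity in $h$.

Apply the first bound to $u+\sum_{l\le j}\Delta_lb$, whose Lipschitz constant is at most $\|\nabla u\|_\infty+C\mu(2^{-j})2^{j\alpha}$. Apply the second one, with \eqref{Pair}, to each $\Delta_lb$ with $l>j$. By \eqref{Weight}, we obtain
$$\|\mathcal R_j\|_2\le C2^{-j}\|\nabla u\|_\infty\varpi_j+C\mu(2^{-j})2^{-j(1-\alpha/2)}\tilde d_j,\qquad\tilde d_j=\sum_{i\ge0}(1+i)^22^{-i(1-\alpha/2)}d_{j+i}.$$
The integral in the statement is thus at most
$$C\int_0^T\|\nabla u\|_\infty\varpi_j^2\,dt+C\mu(2^{-j})e_j,\qquad e_j=\int_0^Td_j\tilde d_j\,dt.$$
The first term tends to $0$ by dominated convergence. Since $\sum e_j<\infty$ and $\sum1/\mu(2^{-j})=\infty$, the second has lower limit $0$.
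\end{proof}

\section{Action of the operator on the barrier}

\begin{Lemma}\label{LemBar}
In the notation of Section \ref{SecOpt}, if $x_1=r>0$, $t\le t_0$ and $V(t,x)>0$, then $(-\Delta)^{\alpha/2}U(t,x)\le C_1r^{-\alpha}\Omega(r)$, where $C_1$ depends only on $\alpha$.
\end{Lemma}

\begin{proof}
Write $\Omega$ and $\varepsilon$ for the values at $r$. We must bound from above the integral of
$$\big(2U(x)-U(x+y)-U(x-y)\big)|y|^{-2-\alpha}.$$
Since $\mu_*$ is large, $\Omega(sr)\le s^{\alpha/2}\Omega$ for $s\ge1$. Also $|U(x')|\le\Omega(|x'_1|)$ for all $x'$. So the region $|y|\ge r/2$ contributes at most $Cr^{-\alpha}\Omega$.

On $B(x,r/2)$ we have $U\ge\Omega V$, with equality at $x$, so we may replace $U$ by $\Omega V$. On this ball $|\xi|\le2$, the terms $\delta/x_1$ and $\delta'x_1$ are at most $2$, and the functions $\Omega$ and $\varepsilon$ vary by bounded factors. By \eqref{Smooth}, the Hessian of $\Omega(V+g)$ is at most $Cr^{-2}\Omega$. This part therefore contributes at most $Cr^{-\alpha}\Omega$.

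It remains to consider $\Omega g$. From \eqref{Smooth} and $|\Phi^{(k)}(z)|\le C(1+|z|)^{\alpha/2-k}$, we have on the same ball
$$r^{i+k}|\partial_1^i\partial_2^k(\Omega g)|\le C\Omega\,\varepsilon^{\alpha-k}(1+|\xi|/\varepsilon)^{\alpha/2-k}\qquad(i+k\le2).$$
Thus $\Omega g$ has Hessian at most $C\Omega\varepsilon^\alpha(\varepsilon r)^{-2}$, and $\frac\alpha2$-H\"older seminorm at most $C\Omega\varepsilon^\alpha(\varepsilon r)^{-\alpha/2}$. Its second difference is then at most $C\Omega\varepsilon^\alpha\min(s^2,s^{\alpha/2})$, where $s=|y|/(\varepsilon r)$. Its contribution is at most
$$C\Omega\,\varepsilon^\alpha(\varepsilon r)^{-\alpha}\int_0^\infty\min(s^2,s^{\alpha/2})\frac{ds}{s^{1+\alpha}}\le Cr^{-\alpha}\Omega.\qedhere$$
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BL} R.~Bass, D.~Levin, \emph{Harnack inequalities for jump processes}, Potential Anal. 17 (2002).
\bibitem{CV} L.~Caffarelli, A.~Vasseur, \emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. 171 (2010).
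\bibitem{CM} D.~Chamorro, S.~Menozzi, \emph{Fractional operators with singular drift: smoothing properties and Morrey-Campanato spaces}, arXiv preprint (December 2014).
\bibitem{CHZ} Z.~Chen, Z.~Hao, X.~Zhang, \emph{Well-posedness for SDEs with logarithmical critical distributional drifts}, arXiv:2609.02022.
\bibitem{CET} P.~Constantin, W.~E, E.~Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994).
\bibitem{CW} P.~Constantin, J.~Wu, \emph{H\"older continuity of solutions of supercritical dissipative hydrodynamic transport equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{DS} M.~Delgadino, S.~Smith, \emph{H\"older estimates for fractional parabolic equations with critical divergence free drifts}, arXiv:1609.02691.
\bibitem{FV} S.~Friedlander, V.~Vicol, \emph{Global well-posedness for an advection-diffusion equation arising in magneto-geostrophic dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).
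\bibitem{KN} A.~Kiselev, F.~Nazarov, \emph{A variation on a theme of Caffarelli and Vasseur}, arXiv:0908.0923.
\bibitem{KP} N.~Krylov, E.~Priola, \emph{Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations}, Arch. Ration. Mech. Anal. 225 (2017).
\bibitem{MM} Y.~Maekawa, H.~Miura, \emph{On fundamental solutions for non-local parabolic equations with divergence free drift}, Adv. Math. 247 (2013).
\bibitem{N} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).
\bibitem{NNSW} Q.-H.~Nguyen, S.~Nowak, Y.~Sire, M.~Weidner, \emph{Potential theory for nonlocal drift-diffusion equations}, arXiv:2311.15416.
\bibitem{SSSZ} G.~Seregin, L.~Silvestre, V.~\v Sver\'ak, A.~Zlato\v s, \emph{On divergence-free drifts}, arXiv:1010.6025.
\bibitem{S} L.~Silvestre, \emph{H\"older estimates for advection fractional-diffusion equations}, arXiv:1009.5723.
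\bibitem{SVZ} L.~Silvestre, V.~Vicol, A.~Zlato\v s, \emph{On the loss of continuity for super-critical drift-diffusion equations}, arXiv:1205.4364.
\bibitem{T} L.~Tartar, \emph{The General Theory of Homogenization}, Springer, 2009.
\end{thebibliography}

\end{document}
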